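\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Inviscid limit for the Navier--Stokes/Allen--Cahn system]
{Unconditional inviscid limit for the Navier--Stokes/Allen--Cahn system with no-slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint high Reynolds number and sharp interface limit of the Navier--Stokes/Allen--Cahn system in a bounded domain of dimension two or three, with Dirichlet conditions on the velocity and the phase field. In an explicit range of parameters, the skin friction of every sequence of weak solutions with bounded energy tends to zero. If the initial velocities converge and the excess interfacial energy vanishes, the velocities converge in the energy norm to the Euler flow on its whole interval of smoothness. No analyticity, symmetry or Kato-type hypothesis is assumed. For nearly single-phase flows in two dimensions we also give an error estimate, which reaches the Prandtl rate $\nu^{1/4}$.
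\end{abstract}

\maketitle

\section{Introduction and Main Results}

Diffuse interface models describe a mixture of two fluids by an order parameter which passes from one pure phase to the other across a thin layer. When a solid wall imposes a value different from those of the pure phases, such a layer also coats the wall. A basic question for any viscous fluid is whether its motion past a no-slip wall approaches an ideal flow at high Reynolds number. We show that the coating makes it possible to answer this question for weak solutions.

Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a bounded domain with smooth boundary. We consider the Navier--Stokes/Allen--Cahn system of Liu and Shen \cite{LS},
\begin{equation}\label{sys}
\begin{cases}
\p_tu+(u\cdot\nabla)u+\nabla p-\nu\Delta u=\sigma\mu\nabla c,\qquad \nabla\cdot u=0,\\[2pt]
\p_tc+u\cdot\nabla c=-\dfrac m\e\,\mu,\qquad \mu=-\e\Delta c+\dfrac1\e W'(c).
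\end{cases}
\end{equation}
Here $u$ is the velocity, $c$ is the order parameter and $W(c)=\frac14(1-c^2)^2$. The viscosity $\nu$, the interface width $\e$, the mobility $m$ and the capillary coefficient $\sigma$ belong to $(0,1]$. The initial and boundary conditions are
\begin{equation}\label{bc}
(u,c)|_{t=0}=(u_0,c_0),\qquad (u,c)|_{\p\Omega}=(0,b),
\end{equation}
with a constant $b\in[0,1)$. Writing $\|\cdot\|$ for the $L^2$ norm, we denote the interfacial energy and the dissipation by
\[
E(c)=\int_\Omega\Big(\frac\e2|\nabla c|^2+\frac1\e W(c)\Big)dx,\qquad
D(t)=\nu\|\nabla u\|^2+\frac m\e\|\mu\|^2 .
\]
For a divergence free field $V$ tangent to $\p\Omega$, set
\begin{equation}\label{fric}
\F[V](t)=-\Big[\int_\Omega u\cdot V\Big]_0^t+\int_0^t\!\!\int_\Omega\big(u\cdot\p_tV+u\otimes u:\nabla V-\nu\nabla u:\nabla V+\sigma\mu\,V\cdot\nabla c\big).
\end{equation}
For a smooth solution this equals $-\nu\int_0^t\int_{\p\Omega}\p_{\mathbf n}u\cdot V$, where $\mathbf n$ is the outer normal. Thus $\F[V]$ is the skin friction tested against $V$.

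By a \emph{weak solution} on $[0,T]$ we mean a pair with
\[
u\in C_w([0,T];L^2)\cap L^2(0,T;H^1_0),\qquad c-b\in C_w([0,T];H_0^1)\cap L^2(0,T;H^2),
\]
$\nabla\cdot u=0$ and $|c|\le1$, which takes the initial data and has the following properties. The equation for $c$ holds almost everywhere. We have $\F[\varphi]\equiv0$ for every divergence free $\varphi\in C^1([0,T]\times\overline\Omega)$ vanishing on $\p\Omega$. Finally,
\begin{equation}\label{en}
\frac12\|u(t)\|^2+\sigma E(c(t))+\int_0^tD\le\frac12\|u_0\|^2+\sigma E(c_0),\qquad 0\le t\le T .
\end{equation}
Such solutions are obtained by the Galerkin method, cf. \cite{LL,AFM}. The bounds $|c|\le 1$ and, when it holds initially, $c\ge b$ are propagated by the maximum principle. Our results apply to every weak solution.

When the viscosity and the capillary force are dropped, \eqref{sys} gives the Euler equations
\begin{equation}\label{euler}
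\p_tU+(U\cdot\nabla)U+\nabla P=0,\qquad \nabla\cdot U=0,\qquad U\cdot\mathbf n|_{\p\Omega}=0 .
\end{equation}
In general $U$ slips along the wall, so the limit is singular.

We first recall what is known for the Navier--Stokes equations. Kato \cite{K} proved that convergence in $L^\infty(0,T;L^2)$ is equivalent to the vanishing of the dissipation in a layer of width $O(\nu)$. Other criteria involve tangential derivatives, the vorticity, the skin friction or the continuity of the velocity at the wall, see \cite{TW,Wa,Ke,BT,CEIV}. The limit has been established for analytic data \cite{SC}, for data analytic or irrotational near the wall \cite{Ma,KVW}, for Gevrey perturbations of concave layers \cite{GMM}, and for symmetric flows \cite{LMNT}. For general Leray--Hopf solutions, Vasseur and Yang \cite{VY1,VY2} bounded the possible discrepancy in terms of the slip velocity, but this bound does not vanish with $\nu$. Convergence to general smooth Euler flows is known when the operator acting on the velocity is changed, for instance with strongly anisotropic viscosity \cite{Mas} and for second-grade fluids \cite{LNTZ}. For two-dimensional MHD with a non-degenerate tangential field, Liu, Xie and Yang \cite{LXY1,LXY2} justified the Prandtl expansion for smooth compatible data and short time.

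For the system \eqref{sys}, the sharp interface limit at fixed viscosity is treated in \cite{HL,AFM,AFLM,LT} and the references therein. In particular, Abels, Fischer and Moser \cite{AFM} cover the mobilities $m=\e^\gamma$, $0<\gamma<2$. The work closest to ours is that of Zhao, Guo and Huang \cite{ZGH}, who proved the inviscid limit at fixed $\e$ and $m$ \emph{assuming} Kato's condition. Xie \cite{X} treated permeable walls. We know of no earlier unconditional result for general flows of this system along an impermeable no-slip wall.

Our conditions are expressed through the two numbers
\begin{equation}\label{ab}
\alpha=\frac{\e m}{\sigma\nu},\qquad \beta=\frac{\e}{\sigma\sqrt m}.
\end{equation}
Let $E_*=|\p\Omega|\int_0^1\sqrt{2W}$, which is the limiting energy of the wall layer when $b=0$. The main result is the following.

\begin{thm}\label{T1}
Let $n\in\{2,3\}$, $b=0$ and $T>0$. Consider a sequence of parameters such that
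\begin{equation}\label{reg}
\frac\nu\e\to0,\qquad \alpha\to0,\qquad \frac{\beta}{\alpha^2}\to0,
\end{equation}
and corresponding weak solutions of \eqref{sys}--\eqref{bc} with $\frac12\|u_0\|^2+\sigma E(c_0)\le C_0$.
\begin{enumerate}[\rm i)]
\item The skin friction vanishes: for every divergence free $V\in C^2([0,T]\times\overline\Omega)$ tangent to $\p\Omega$,
\[
\sup_{0\le t\le T}|\F[V](t)|\to0 .
\]
\item Let $U\in C^2([0,T]\times\overline\Omega)$ solve \eqref{euler}. If $u_0\to U(0)$ in $L^2$ and $\sigma(E(c_0)-E_*)\to0$, then
\[
\sup_{0\le t\le T}\|u(t)-U(t)\|^2+\int_0^TD\,dt\to0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
For $\sigma=1$ and $m=\e^\gamma$, condition \eqref{reg} reads
\[
\e^{1+\gamma}\ll\nu\ll\min\{\e,\ \e^{\frac12+\frac{5\gamma}4}\}.
\]
This range is non-empty exactly for $0<\gamma<2$. One may also let $\sigma\to0$, for example with $m=\e^{2/5}$, $\sigma=\e^{1/10}$, $\nu=\e^{6/5}$. Then part {\rm ii)} applies to all $c_0$ with $E(c_0)$ bounded, including two-phase data whose interfaces meet the wall.
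\end{rem}

In two dimensions, for a wall which favors the bulk phase, we obtain a rate and can replace the last condition of \eqref{reg} by weaker ones.

\begin{thm}\label{T2}
Let $n=2$, $0<b<1$, $\sigma=1$, and let $U\in C^2([0,T]\times\overline\Omega)$ solve \eqref{euler}. There are $\delta_0,C>0$, depending only on $\Omega,b,T,U$, with the following property. If $\nu\le m$ and $\nu/\e+\alpha+\beta\le\delta_0$, then for every weak solution with $c\ge b$ the quantity
\[
\E(t)=\frac12\|u(t)-U(t)\|^2+E(c(t))-\min_{b+H^1_0}E
\]
satisfies
\begin{equation}\label{rate}
\sup_{0\le t\le T}\E(t)+\int_0^TD\,dt\le C\Big(\E(0)+\frac\nu\e+\frac{\e^2}m\Big).
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{T2} covers equal viscosity and mobility, $m=\nu$, whenever $\nu\ll\e\ll\sqrt\nu$. If $\nu=\e^2$, $m=m_0\e$ with $m_0$ small and fixed, and $\E(0)=O(\sqrt\nu)$, it gives $\|u-U\|\le C\nu^{1/4}$. This is the $L^2$ size of a Prandtl layer.
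\end{rem}

\begin{rem}
These theorems do not settle the inviscid limit for the Navier--Stokes equations alone. That problem is the case $c\equiv b=1$, where the wall layer is absent. Also, if $\sigma$ is fixed and there are interfaces of non-vanishing area inside $\Omega$, we prove only part {\rm i)} and do not identify the limit. We do not claim that \eqref{reg} is optimal.
\end{rem}

Let us explain why the limit can be proved for \eqref{sys}. Testing with Kato's corrector of width $h=R\nu$ makes the viscous error $O(R^{-1/2})$. It leaves a term of size $h^{-1}\iint|u||v|$ over the layer, where $v$ is the normal velocity, and the energy bounds this only by $O(R)$. We use an idea from \cite{LXY1,LXY2}, where it is applied to the magnetic stream function: the equation of a transported scalar with non-degenerate normal derivative gives access to $v$. In our problem the non-degeneracy need not be assumed, because the Allen--Cahn dissipation enforces it on most of the wall. On the remaining part, and wherever the dissipation concentrates, we switch to a corrector much thinner than Kato's. Adapting the scale to the local dissipation is an idea of \cite{VY1,VY2}.

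The paper is arranged in the following way. Section 2 describes the wall layer of an arbitrary weak solution. In Section 3 we construct the corrector and prove Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 4, and two auxiliary lemmas are proved in the appendices.

\section{Structure of the wall layer}

Fix a smooth function $d$ on $\overline\Omega$ which equals the distance to $\p\Omega$ where that distance is less than a small $d_0>0$, and is at least $d_0$ elsewhere. Put $\Gamma_r=\{x\in\Omega:d(x)<r\}$. Fix also a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. We shall often use the inequality
\begin{equation}\label{poin}
\|w\|_{L^2(\Gamma_r)}\le Cr\|\nabla w\|_{L^2(\Gamma_r)},\qquad w\in H^1_0(\Omega),\quad r\le d_0 .
\end{equation}
Let $q(z)=\tanh(z/\sqrt2)$, so that $q''=W'(q)$ and $q'=(1-q^2)/\sqrt2$. In Sections 2 and 3 we take $b=0$, and the leading order profile is $\bar c=q(d/\e)$.

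\begin{prop}\label{P1}
For each $L\ge1$ there are $C_L,\e_L>0$ such that the following holds for $\e\le\e_L$. Let $c\in H^2\cap H^1_0$ with $|c|\le1$, define $\mu$ as in \eqref{sys}, and set
\[
\eta=(\e\|\mu\|^2+\e^2)^{1/2},\qquad \Xi=\eta^2+\eta\sqrt{1+E(c)}+\e E(c).
\]
Then
\begin{equation}\label{wall}
\frac{\e^2}r\int_{\Gamma_r}\big|\nabla(|c|-\bar c)\big|^2dx\le C_L\Xi,\qquad 0<r\le L\e .
\end{equation}
\end{prop}

The proof occupies the next three subsections. There we dilate $x$, $d$ and $r$ by $1/\e$, keeping the same letters, and we multiply all volume and surface integrals by $\e^{n-1}$. Then $|\nabla^2d|\le C\e$, and the surfaces $\{d=\rho\}$, $\rho\le 2L$, have bounded area. Moreover $E(c)=\int(\frac12|\nabla c|^2+W(c))$. Put
\[
F=-\Delta c+W'(c),\qquad \bar F=-\Delta\bar c+W'(\bar c),\qquad G=|F|+|\bar F| .
\]
We have $F=\e\mu$ and $\bar F=-q'(d)\Delta d+q''(d)(1-|\nabla d|^2)$. Hence
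\[
|\bar F|\le C\e e^{-d},\qquad \|G\|\le C\eta .
\]
Hardy's inequality $\|z/d\|\le C\|\nabla z\|$ on $H^1_0$ and the estimate $\|\nabla^2z\|\le C\|\Delta z\|$ on $H^2\cap H_0^1$ are invariant under the dilation.

\subsection{Upper bound}
Test the difference of the equations for $c$ and $\bar c$ with $z=(c-\bar c)_+$. This gives
\begin{equation}\label{z1}
\int|\nabla z|^2+(3\bar c^2-1)z^2\le\int Gz .
\end{equation}
Since $\bar c>0$ in $\Omega$ and $|\bar F|/\bar c\le C\e/d$, expanding $\int\bar c^2|\nabla(z/\bar c)|^2\ge0$ yields
\[
\int|\nabla z|^2\ge\int\frac{-\Delta\bar c}{\bar c}z^2\ge\int(1-\bar c^2)z^2-C\e\|z\|_{H^1}^2 .
\]
This holds first for test functions and then on $H_0^1$ by Hardy's inequality. Together with \eqref{z1} it shows that $2\int\bar c^2z^2\le\int Gz+C\e\|z\|^2_{H^1}$. Hardy's inequality also gives $\|z\|^2\le\frac14\|\nabla z\|^2+C\int\bar c^2z^2$, while $\|\nabla z\|^2\le\|z\|^2+\int Gz$ by \eqref{z1}. Therefore $\|z\|_{H^1}\le C\eta$ for small $\e$. The same argument applies to $-c$.

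Let $Z\in H^1_0$ solve $-\Delta Z+Z=G+2(|c|-\bar c)_+$. Then $Z\ge0$ and $\|Z\|_{H^2}\le C\eta$. Each of the functions $w=\pm c-\bar c-Z$ satisfies $-\Delta w+w\le0$ on $\{w>0\}$. Testing with $w_+$, we obtain
\begin{equation}\label{up}
|c|\le\bar c+Z .
\end{equation}
The trace inequality along normal segments gives
\begin{equation}\label{Z}
\int_{\{d=\rho\}}|\nabla Z|^2\le C\eta^2,\qquad \int_{\{d=\rho\}}Z^2\le C\rho^2\eta^2,\qquad 0\le\rho\le2L .
\end{equation}

\subsection{The slope on the boundary}
Let $a=|\nabla c|$ on $\p\Omega$ and $a_0=q'(0)=\sqrt{2W(0)}$. The stress tensor
\[
\mathbb T=\big(\tfrac12|\nabla c|^2+W(c)\big)I-\nabla c\otimes\nabla c
\]
belongs to $W^{1,1}$ and satisfies $\nabla\cdot\mathbb T=F\nabla c$. Testing with $\nabla d$, we get the Pohozaev-type bound
\[
\frac12\Big|\int_{\p\Omega}(a_0^2-a^2)\Big|=\Big|\int F\nabla c\cdot\nabla d+\mathbb T:\nabla^2d\Big|\le C\Xi .
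\]
By \eqref{up} we have $a\le a_0+|\nabla Z|$, so $\int_{\p\Omega}(a^2-a_0^2)_+\le C(\eta+\eta^2)$. It follows that
\begin{equation}\label{slope}
a_0\int_{\p\Omega}(a_0-a)_+\le\int_{\p\Omega}(a_0^2-a^2)_+\le C\Xi .
\end{equation}

\subsection{Estimates in thin layers}
Set $y=\bar c-|c|$, so that $y\ge-Z$. Kato's inequality $\Delta|c|\ge\operatorname{sgn}(c)\Delta c$ gives $\Delta y\le2|y|+G$ in the sense of distributions. Let $Y(\rho)$, $N(\rho)$, $P(\rho)$ and $G_1(\rho)$ be the integrals over $\{d=\rho\}$ of $y$, $|y|$, $y\Delta d$ and $G$, respectively. Using test functions which depend only on $d$, we find $Y''-P'\le2N+G_1$ on $(0,2L)$. Thus the continuous function
\[
H(\rho)=Y(\rho)-\int_0^\rho P(s)\,ds-\int_0^\rho(\rho-s)(2N+G_1)(s)\,ds
\]
is concave, and $H(0)=0$.

Since $c\in H^2\cap H_0^1$, the functions $|c(x+\rho\nabla d(x))|/\rho$ converge to $a$ in $L^2(\p\Omega)$ as $\rho\to0$. Hence $H'(0+)=\int_{\p\Omega}(a_0-a)$, and \eqref{slope} gives $H(\rho)\le C\rho\,\Xi$. Now $|P|\le CN$ and $\int_0^{2L}G_1\le C_L\eta$. Also $N\le Y+C\rho\eta$, by $y\ge -Z$ and \eqref{Z}. Consequently $N(\rho)\le C_L\rho\,\Xi+C_L\int_0^\rho N$, and Gronwall's inequality implies
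\begin{equation}\label{L1}
\int_{\Gamma_{2r}}|y|\le C_Lr^2\,\Xi,\qquad r\le L .
\end{equation}

To pass to the gradient, let $\zeta_r=\zeta(d/2r)$ and use the identities
\begin{gather*}
|\nabla y|^2=|\nabla c|^2-|\nabla\bar c|^2+2\nabla\bar c\cdot\nabla y,\\
\int\zeta_r|\nabla c|^2=\int\tfrac12c^2\Delta\zeta_r+\zeta_r(c^2-c^4+cF).
\end{gather*}
The second one also holds for $(\bar c,\bar F)$. After an integration by parts in the term $\nabla\bar c\cdot\nabla y$, we obtain
\[
\int\zeta_r|\nabla y|^2\le C_L\int_{\Gamma_{2r}}\Big[\big(r^{-2}|y|+G\big)(|c|+\bar c)+r^{-1}|y|\Big].
\]
On $\Gamma_{2r}$, both $|y|$ and $|c|+\bar c$ are at most $Cr+Z$. By \eqref{Z} and \eqref{L1}, the right-hand side is therefore bounded by
\[
C_L\int_{\Gamma_{2r}}\big[r^{-1}(|y|+Z)+r^{-2}Z^2+G(r+Z)\big]\le C_Lr\,\Xi .
\]
In the original variables this is \eqref{wall}, and Proposition \ref{P1} is proved.

\subsection{The reformulated problem}
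Now let $(u,c)$ be as in Theorem \ref{T1}. Note that $\e\le\beta\to0$. Define
\[
\psi=\sqrt2\,\e|c|,\quad\bar\psi=\sqrt2\,\e\bar c,\quad\phi=\psi-\bar\psi,\quad
f=\frac{\sigma}{\sqrt2\,\e}\operatorname{sgn}(c)\mu,\quad g=-\sqrt2\,m\operatorname{sgn}(c)\mu .
\]
By the chain rule, the capillary force equals $f\nabla\psi$, and
\begin{equation}\label{key}
u\cdot\nabla\bar\psi=g-\p_t\phi-u\cdot\nabla\phi,\qquad \nabla\bar\psi=(1-\bar c^2)\nabla d .
\end{equation}
The energy inequality \eqref{en} gives
\begin{equation}\label{bds}
\int_0^T\Big(\nu\|\nabla u\|^2+\alpha\nu\|f\|^2+\frac1{\alpha\nu}\|g\|^2\Big)dt\le C .
\end{equation}
It also gives $E(c)\le C/\sigma$ and $\int_0^T\eta^2dt\le C\e^2/(\sigma m)$, whence $\int_0^T\Xi\,dt\le C\beta$. By Proposition \ref{P1},
\begin{equation}\label{phi}
\int_0^T\!\!\int_{\Gamma_r}|\nabla\phi|^2\le C_L\,r\beta,\qquad 0<r\le L\e .
\end{equation}

\section{Estimates of the skin friction and proof of the main theorem}

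Fix $R\ge1$ and set
\[
h=R\nu,\qquad \ell=\nu/R,\qquad v=u\cdot\nabla d .
\]
Constants denoted by $C$ do not depend on $R$. Limits are taken along the sequence with $R$ fixed, so that $h/\e\to0$.

\subsection{Decomposition of the layer}
Choose a maximal $h$-separated set of points $x_i\in\p\Omega$. The sets $B_i=\Omega\cap B(x_i,2h)$ cover $\Gamma_h$, lie in $\Gamma_{2h}$ and have bounded overlap. Divide $(0,T)$ into equal intervals $I_j$ of length between $h$ and $2h$. To each \emph{cell} $Q=I_j\times B_i$ we attach the number
\[
e_Q=h^{-n-1}\int_Q\big(h^2|\nabla u|^2+\alpha h^2f^2+\alpha^{-1}g^2+\beta^{-1}|\nabla\phi|^2\big).
\]
Let $\theta(M)=h^n\,\#\{Q:e_Q>M\}$. By \eqref{bds} and \eqref{phi},
\begin{equation}\label{sum}
\int_0^\infty\theta(M)\,dM=h^n\sum_Qe_Q\le CR .
\end{equation}
Put $M_1=\alpha^{-1}$ and $M_2=\alpha^{-1/2}\beta^{-1/4}$. Then $M_2/M_1\to\infty$ and $M_2^2\beta\to0$ by \eqref{reg}. In view of \eqref{sum}, some $M\in[M_1,M_2]$ satisfies $M\theta(M)\le CR/\log(M_2/M_1)$. We fix this $M$ and write $\theta=\theta(M)$. Thus
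\begin{equation}\label{M}
M\ge\alpha^{-1},\qquad M^2\beta\to0,\qquad M\theta\to0,\qquad \theta/\alpha\to0 .
\end{equation}
A cell is called \emph{good} if $e_Q\le M$, and \emph{bad} otherwise.

\subsection{Estimate of the normal velocity}
Equation \eqref{key} shows that time averages of $v$ are small. To estimate $v$ itself we need some regularity in time, although we have no bound on the pressure. The next lemma, proved in Appendix A, allows us to use divergence free test functions only.

\begin{lem}\label{L1e}
Let $B=B(0,2)\subset\mathbb R^n$ and $\lambda>0$. There are $\delta,C_\lambda>0$ and finitely many divergence free fields $\varphi_k\in C_c^\infty(B\cap\{x_n>\delta\})$ such that
\[
\|w\|^2_{L^2(B)}\le\lambda\|\nabla w\|^2_{L^2(B)}+C_\lambda\sum_k\Big(\int_Bw\cdot\varphi_k\Big)^2
\]
for every divergence free $w\in H^1(B)$ which vanishes on $\{x_n<-\delta\}$.
\end{lem}

\begin{prop}\label{P2}
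We have $\displaystyle h^{-1}\sum_{Q\ {\rm good}}\int_Qv^2\to0$.
\end{prop}

\begin{proof}[\bf Proof]
Fix $\lambda\in(0,1)$ and a good cell $Q$. Move its center $x_i$ to the origin, with the inner normal along the $x_n$-axis. Divide $t,x,d,\psi,\bar\psi,\phi$ by $h$ and multiply $f$ by $h$. Then \eqref{key} is unchanged, the momentum equation has viscosity $1/R$ and force $f\nabla\psi$, and
\[
e:=e_Q=\int_Q\big(|\nabla u|^2+\alpha f^2+\alpha^{-1}g^2+\beta^{-1}|\nabla\phi|^2\big)\le M .
\]
For small $h$, uniformly in $Q$, the wall meets $B$ inside $\{|x_n|<\delta\}$. We extend $u$, $v$ and $\phi$ by zero to $B$. Then Poincar\'e's inequality and Lemma \ref{L1e} apply.

Since $M\beta\to0$, we have $\|\nabla\psi\|_{L^2(Q)}\le C$. By the momentum equation, the total variation of $t\mapsto\int u\cdot\varphi_k$ over the time interval of $Q$ is at most
\[
C_\lambda\big(e+\sqrt e+\sqrt{e/\alpha}\big)\le C_\lambda\sqrt{Me}.
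\]
Divide this interval into equal intervals $J$ of length $\tau\in[\lambda'/M,2\lambda'/M]$, where $\lambda'\in(0,1)$ is chosen below. Let $\rho_J\in C_c^\infty(J)$ be a probability density with $\rho_J\le C/\tau$ and $|\rho_J'|\le C/\tau^2$. Set $u_J=\int\rho_Ju\,dt$ and $v_J=u_J\cdot\nabla d$. Then $\sum_J\tau\|\nabla u_J\|^2\le Ce$. Applying Lemma \ref{L1e} to $u(t)-u_J$, we obtain
\begin{equation}\label{osc}
\sum_J\int_J\|u-u_J\|^2dt\le C\lambda e+C_\lambda\tau Me\le C\lambda e,
\end{equation}
provided $\lambda'$ is small depending only on $\lambda$.

Next we average \eqref{key} with the weight $\rho_J$. Since $h/\e\to0$, we have $1-\bar c^2\ge\frac12$ on the cell. Denoting by $\|\cdot\|_J$ the $L^2$ norm over the part of $Q$ with $t\in J$, we find
\[
\|v_J\|_{L^1(B)}\le C\big(\tau^{-1/2}\|g\|_J+\tau^{-3/2}\|\nabla\phi\|_J+\tau^{-1}\|\nabla u\|_J\|\nabla\phi\|_J\big).
\]
Therefore
\[
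\sum_J\tau\|v_J\|_{L^1(B)}^2\le C\big(\alpha e+\tau^{-2}\beta e+\tau^{-1}\beta e^2\big)\le C_\lambda(\alpha+M^2\beta)e .
\]
By interpolation, $\|v_J\|^2\le\lambda\|\nabla u_J\|^2+C_\lambda\|v_J\|_{L^1(B)}^2$. Combining these estimates with \eqref{osc} gives
\[
\int_Qv^2\le\big(C\lambda+C_\lambda(\alpha+M^2\beta)\big)e_Q .
\]
We return to the original variables and sum over the good cells. By \eqref{sum} and \eqref{M}, the upper limit of the quantity in the statement is at most $CR\lambda$. As $\lambda$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Construction of the corrector}
For each bad cell $Q$ choose a smooth function $0\le\chi_Q(t,x)\le1$ which equals $1$ on $Q$, is supported in the $h$-neighborhood of $Q$, and has derivatives of order $j\le2$ bounded by $Ch^{-j}$. These neighborhoods have bounded overlap, so $\chi=\prod_{Q\text{ bad}}(1-\chi_Q)$ satisfies the same derivative bounds.

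Call a cell \emph{regular} if it meets the support of no $\chi_Q$, and \emph{transitional} if it is good but not regular. There are at most $C\theta h^{-n}$ bad and transitional cells. Their union $\Sigma$ satisfies
\begin{equation}\label{Sig}
|\Sigma|\le C\theta h .
\end{equation}

Let $V$ be as in Theorem \ref{T1} i). With $k_r(s)=s\,\zeta(s/r)$, define
\[
K=\chi\,k_h(d)+(1-\chi)\,k_\ell(d),\qquad
\Phi_i=\sum_j\p_j(KA_{ij}),\qquad A_{ij}=V_i\p_jd-V_j\p_id .
\]
The field $\Phi$ is $C^1$, and it is divergence free because $A$ is antisymmetric. Since $K=d$ near $\p\Omega$, we have $\Phi=V$ on $\p\Omega$. Hence
\begin{equation}\label{same}
\F[V]=\F[\Phi].
\end{equation}
Furthermore, $\Phi$ vanishes outside $\Gamma_h$, and
\begin{equation}\label{Ph1}
|\Phi|\le C,\qquad |\p_t\Phi|+|\nabla\Phi|\le C/\ell .
\end{equation}
On a bad cell, $\Phi$ vanishes outside $\Gamma_\ell$. On a regular cell,
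\[
\Phi=k_h'(d)\big(V-(V\cdot\nabla d)\nabla d\big)+k_h(d)\,\nabla\cdot A,
\]
so that there
\begin{equation}\label{Ph2}
\begin{gathered}
|\p_t\Phi|\le C,\qquad |\nabla\Phi|\le C/h,\qquad |\Phi\cdot\nabla d|\le Ch,\\
|u\otimes u:\nabla\Phi|\le Ch^{-1}|u||v|+C|u|^2 .
\end{gathered}
\end{equation}

\subsection{Estimates of the skin friction}

\begin{proof}[\bf Proof of Theorem \ref{T1} i)]
We bound each term of $\F[\Phi](t)$ uniformly in $t$. Double integrals are taken over $(0,T)\times\Omega$ unless indicated otherwise. By \eqref{poin} and \eqref{bds},
\[
\int_0^T\!\!\int_{\Gamma_r}|u|^2\le Cr^2/\nu .
\]

The terms at the times $0$ and $t$ are $O(\sqrt h)$. From \eqref{Sig}, \eqref{Ph1} and \eqref{Ph2} we get
\[
\iint|u||\p_t\Phi|\le C\sqrt h+\frac C\ell\Big(\frac{h^2}\nu\Big)^{1/2}(\theta h)^{1/2}\to0
\]
and
\[
\nu\iint|\nabla u||\nabla\Phi|\le C\Big(\frac\nu h+\frac{\nu\theta h}{\ell^2}\Big)^{1/2}\le CR^{-1/2}+o(1).
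\]

We split the integral of $|u\otimes u:\nabla\Phi|$ according to the type of cell. The union of the bad cells contributes at most
\[
\frac C\ell\int_0^T\!\!\int_{\Gamma_\ell}|u|^2\le\frac CR .
\]
A transitional cell is good, so $\int_Q|u|^2\le Ch^{n+1}M$ by Poincar\'e's inequality. These cells together contribute at most $CR^2M\theta$, which tends to zero by \eqref{M}. By \eqref{Ph2} and Proposition \ref{P2}, the regular cells contribute at most
\[
C\sqrt R\,\Big(h^{-1}\sum_{Q\text{ good}}\int_Qv^2\Big)^{1/2}+CRh\to0 .
\]

It remains to treat the capillary force. Since $\nabla\bar\psi$ is bounded and parallel to $\nabla d$, we have $|\Phi\cdot\nabla\psi|\le C(|\nabla\phi|+\mathbf 1_\Sigma+h)\mathbf 1_{\Gamma_h}$. Hence \eqref{bds}, \eqref{phi} and \eqref{Sig} give
\[
\iint|f\,\Phi\cdot\nabla\psi|\le C\Big(R\,\frac{\beta+\theta+h^2}\alpha\Big)^{1/2}\to0,
\]
where we used \eqref{reg}, \eqref{M} and $h\le\e\le\beta$.

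By \eqref{same}, we conclude that $\limsup\,\sup_t|\F[V](t)|\le CR^{-1/2}$. Letting $R\to\infty$ finishes the proof.
\end{proof}

\subsection{Convergence to the Euler flow}
We begin with an inequality which is valid for every $b$. Since $c$ is constant on $\p\Omega$ and $U$ is divergence free and tangent to $\p\Omega$, integration by parts gives
\begin{equation}\label{stress}
\int_\Omega\mu\,U\cdot\nabla c=\e\int_\Omega\nabla U:\nabla c\otimes\nabla c .
\end{equation}
By \eqref{euler}, $\|U\|$ is constant in time and
\[
\int_\Omega(u\cdot\p_tU+u\otimes u:\nabla U)=\int_\Omega(u-U)\otimes(u-U):\nabla U .
\]
Let $\E=\frac12\|u-U\|^2+\sigma E(c)+\text{const}$. Then \eqref{fric} and \eqref{en} imply
\begin{equation}\label{rel}
\begin{aligned}
\E(t)+\int_0^tD\le{}&\E(0)+\F[U](t)+C\int_0^t\big(\|u-U\|^2+\nu\|\nabla u\|\big)\\
&-\sigma\e\int_0^t\!\!\int_\Omega\nabla U:\nabla c\otimes\nabla c .
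\end{aligned}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T1} ii)]
Fix $L\ge1$. Consider a normal segment of length $L\e$ issuing from the wall, and let $s$ be the maximum of $|c|$ on it. The one-dimensional energy on this segment is at least $\max\{\int_0^s\sqrt{2W},\,LW(s)\}$. As $L\to\infty$, the minimum of this expression over $s\in[0,1]$ tends to $\int_0^1\sqrt{2W}$. So the energy in $\Gamma_{L\e}$ is at least $E_*-\delta_L$ for small $\e$, where $\delta_L>0$ and $\delta_L\to0$ as $L\to\infty$. Thus, at every time,
\begin{equation}\label{out}
\frac\e2\int_{\Omega\setminus\Gamma_{L\e}}|\nabla c|^2\le E(c)-E_*+\delta_L .
\end{equation}

We use \eqref{rel} with $\E=\frac12\|u-U\|^2+\sigma(E(c)-E_*+\delta_L)$. By \eqref{out}, $\E\ge\frac12\|u-U\|^2$, and the part of the last integral in \eqref{rel} outside $\Gamma_{L\e}$ is at most $C\int_0^t\E$. Inside $\Gamma_{L\e}$ we write $\e\nabla c\otimes\nabla c=(2\e)^{-1}\nabla\psi\otimes\nabla\psi$. By \eqref{phi}, we may replace $\psi$ by $\bar\psi$ with an error $C_L\sqrt\beta$. The resulting spatial integral is
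\[
\frac1\e\int_{\Gamma_{L\e}}q'(d/\e)^2\,\nabla U:\nabla d\otimes\nabla d
=\int_0^Lq'^2\,dz\int_{\p\Omega}\nabla U:\mathbf n\otimes\mathbf n+O(L\e).
\]
The boundary integral vanishes, since its integrand is minus the surface divergence of the tangent field $U$. Using part i), we arrive at
\[
\E(t)+\int_0^tD\le\delta_L+o(1)+C\int_0^t\E,
\]
with $C$ independent of $L$. We apply Gronwall's inequality, pass to the limit along the sequence, and then let $L\to\infty$.
\end{proof}

\section{Convergence rate in two dimensions}

We now work under the assumptions of Theorem \ref{T2}. The corrector will be built from the order parameter itself. It is a nonlinear form of the divergence free change of unknown in \cite{LXY2}.

\subsection{Preliminaries}
Let $q(z_0)=b$, $s_0=q'(z_0)$ and $\bar c=q(z_0+d/\e)$. The following lemma is proved in Appendix B.

\begin{lem}\label{L2}
For small $\e$, the energy $E$ has a minimizer $c_*$ in $b+H_0^1$ with $b\le c_*\le1$, $E(c_*)\le C$ and $|\nabla(c_*-\bar c)|\le C$. If $c\in b+H^1_0$ and $b\le c\le1$, then
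\[
\e\|\nabla(c-c_*)\|^2\le C\big(E(c)-E(c_*)\big).
\]
If also $c\in H^2$, then $\|\nabla(c-c_*)\|+\e\|c-c_*\|_{H^2}\le C\|\mu\|$.
\end{lem}

In this section we set
\[
\psi=\frac{\e(c-b)}{s_0},\quad\psi_*=\frac{\e(c_*-b)}{s_0},\quad\phi=\psi-\psi_*,\quad f=\frac{s_0\mu}\e,\quad g=-\frac{m\mu}{s_0}.
\]
Then $0\le\psi,\psi_*\le C\e$, the capillary force is $f\nabla\psi$, and $(\p_t+u\cdot\nabla)\psi=g$. With $\nabla^\perp=(-\p_2,\p_1)$, Lemma \ref{L2} gives
\begin{equation}\label{star}
\begin{gathered}
|\nabla\psi_*-\nabla d|\le C(\e+d/\e),\qquad|\nabla^\perp d\cdot\nabla\psi_*|\le C\e,\qquad\|\nabla\psi_*\|^2\le C\e,\\
\|\nabla\phi\|^2\le C\e\E,\qquad \|\nabla\phi\|\le C\e\|\mu\|,\qquad\|\phi\|_{H^2}\le C\|\mu\| .
\end{gathered}
\end{equation}
Moreover $\|\Delta\psi_*\|^2\le C/\e$, since $\e^2\Delta c_*=W'(c_*)$ and $W'(c_*)^2\le4W(c_*)$. Hence
\begin{equation}\label{mu}
\e\|\mu\|^2\le\beta^2D,\qquad\|g\|^2\le C\alpha\nu D,\qquad\e\|\psi\|_{H^2}^2\le C(1+\beta^2D).
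\end{equation}
Put $X=\nu/\e+\beta^2\le1$. Since $\e^3/\nu=\alpha\beta^2\le X$, we have
\[
\e=\Big(\frac\nu\e\Big)^{1/2}\Big(\frac{\e^3}\nu\Big)^{1/2}\le X,\qquad
\sqrt\nu=\Big(\frac\nu\e\Big)^{3/4}\Big(\frac{\e^3}\nu\Big)^{1/4}\le X .
\]

We also need the inequality
\begin{equation}\label{GN}
\int_{\{|w|\le\lambda\}}|\nabla w|^4\le C\lambda\|w\|_{L^\infty}\|\nabla^2w\|^2,\qquad w\in H^2\cap H^1_0,\quad\lambda>0 .
\end{equation}
To see it, let $w_\lambda$ be the truncation of $w$ at the levels $\pm\lambda$. The left-hand side equals $-\int w_\lambda\nabla\cdot(|\nabla w|^2\nabla w)$, which is at most $C\lambda\|\nabla w\|_{L^4}^2\|\nabla^2w\|$. The choice $\lambda=\|w\|_{L^\infty}$ gives $\|\nabla w\|_{L^4}^2\le C\|w\|_{L^\infty}\|\nabla^2w\|$, and \eqref{GN} follows.

\subsection{The transported corrector}
Let $\kappa\in(0,1)$ be fixed later, and redefine
\[
h=\min\Big\{\frac{(1-b)\e}{2s_0},\sqrt\nu\Big\},\qquad\ell=\kappa\nu .
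\]
For small $\delta_0$ we have $2\ell\le h$. Also $\nu/h\le CX$. Define
\[
K=\mathcal K(\psi,d):=k_h(\psi)+\zeta(\psi/\ell)\zeta(d/\ell)(d-\psi),\qquad
a=U\cdot\nabla^\perp d,\qquad\Phi=\nabla^\perp(aK).
\]
Then $|\mathcal K|\le2h$, $|\mathcal K_\psi|\le C$ and $|\mathcal K_d|\le C\mathbf 1_{\{d<\ell\}}$. The function $K$ vanishes outside $\{c<(1+b)/2\}$, a set of measure at most $C\e E(c)$. Therefore
\begin{equation}\label{Ksm}
\|K\|^2\le C\nu\e(1+\E),\qquad\|\Phi\|^2\le C\e(1+\E).
\end{equation}
For almost every $t$ the function $\psi$ is continuous and vanishes on $\p\Omega$. So $K=d$ near $\p\Omega$, and $\Phi=U$ on $\p\Omega$.

In two dimensions $u$ and $\nabla c$ belong to $L^4((0,T)\times\Omega)$. Hence $K\in L^2(0,T;H^2)$ and $\p_tK\in L^2(0,T;L^2)$. Let $\mathcal V$ be the space of divergence free fields in $H^1_0$. Both $u$ and $U-\Phi$ then lie in $L^2(0,T;\mathcal V)$, with time derivatives in $L^2(0,T;\mathcal V')$. Thus $U-\Phi$ is an admissible test function. With $\omega=\nabla^\perp\cdot u$ and $D_t=\p_t+u\cdot\nabla$, and using $u\cdot\nabla u=\frac12\nabla|u|^2+\omega u^\perp$, we obtain
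\begin{equation}\label{id}
\F[U](t)=-\Big[\int_\Omega u\cdot\Phi\Big]_0^t+\int_0^t\!\!\int_\Omega\big(-\omega D_t(aK)+f\,\Phi\cdot\nabla\psi-\nu\nabla u:\nabla\Phi\big).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
We estimate the terms of \eqref{id} in turn. Constants denoted by $C$ do not depend on $\kappa$. First, by \eqref{Ksm},
\begin{equation}\label{e1}
\Big|\int_\Omega u\cdot\Phi\Big|\le\|u-U\|\|\Phi\|+\Big|\int_\Omega aK\,\nabla^\perp\!\cdot U\Big|\le\frac12\E+C\e(1+\E).
\end{equation}

Next, we have $D_t(aK)=KD_ta+a\mathcal K_\psi g+a\mathcal K_d\,u\cdot\nabla d$. In the last term the normal velocity appears only in $\Gamma_\ell$, which is the purpose of the construction. By \eqref{poin}, \eqref{mu}, \eqref{Ksm} and $h^2\le\nu$,
\begin{equation}\label{e2}
\begin{aligned}
\int_\Omega|\omega D_t(aK)|&\le C\|\nabla u\|\big(\|K\|+h\|u-U\|+\|g\|+\ell\|\nabla u\|\big)\\
&\le\Big(\frac1{10}+C\sqrt\alpha+C\kappa\Big)D+C(\e+\E).
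\end{aligned}
\end{equation}

For the capillary force we use $\Phi\cdot\nabla\psi=K\nabla^\perp a\cdot\nabla\psi+a\mathcal K_d\nabla^\perp d\cdot\nabla\psi$. The function $\nabla^\perp d\cdot\nabla\phi$ vanishes on $\p\Omega$, so \eqref{poin} applies to it. With \eqref{star} we get
\[
\|\Phi\cdot\nabla\psi\|\le C\big(\e^{3/2}+(\e^2+\ell)\|\mu\|\big).
\]
Since $\ell\le\kappa m$, it follows that
\begin{equation}\label{e3}
\int_\Omega|f\,\Phi\cdot\nabla\psi|\le C\beta\sqrt D+C(\beta^2+\kappa)D .
\end{equation}

For the viscous term, note that $\|\nabla\Phi\|\le C\|\nabla^2K\|$. By \eqref{mu} and \eqref{GN},
\[
\|\nabla^2k_h(\psi)\|^2\le C\|\psi\|_{H^2}^2+\frac C{h^2}\int_{\{\psi\le h\}}|\nabla\psi|^4\le\frac Ch(1+\beta^2D).
\]
The other part $K_1=K-k_h(\psi)$ is supported in $S=\{\psi\le\ell,\ d\le\ell\}$. Put $w=d-\psi$. On $S$ we have $|w|\le\ell$, $|\phi|\le C\ell$ and
\[
|\nabla^2K_1|\le C\big(1+|\nabla^2\psi|+\ell^{-2}|w|+\ell^{-1}|\nabla w|+\ell^{-1}|\nabla w|^2\big).
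\]
By \eqref{star}, $|\nabla w|\le CX+|\nabla\phi|$ on $\Gamma_\ell$. The trace inequality and \eqref{GN} give
\[
\int_{\Gamma_\ell}|\nabla\phi|^2+\int_S|\nabla\phi|^4\le C\ell\big(\|\nabla\phi\|\|\phi\|_{H^2}+\e\|\phi\|_{H^2}^2\big)\le C\ell\beta^2D .
\]
Applying \eqref{poin} to $w$, we conclude that $\nu\|\nabla\Phi\|^2\le C\kappa^{-1}(X+\beta^2D)$. Hence
\begin{equation}\label{e4}
\nu\int_\Omega|\nabla u||\nabla\Phi|\le\frac1{10}D+C\kappa^{-1}(X+\beta^2D).
\end{equation}

Finally, the expression \eqref{stress} vanishes for $c=c_*$, because then $\mu=0$. Thus \eqref{star} and \eqref{mu} yield
\begin{equation}\label{e5}
\e\Big|\int_\Omega\nabla U:\nabla c\otimes\nabla c\Big|\le\frac C\e\big(\|\nabla\psi_*\|\|\nabla\phi\|+\|\nabla\phi\|^2\big)\le C\beta\sqrt D+C\E .
\end{equation}

We insert \eqref{id}--\eqref{e5} into \eqref{rel} and use $C(\beta+\sqrt\nu)\sqrt D\le\frac1{10}D+CX$. We choose first $\kappa$ and then $\delta_0$ so small that the total coefficient of $D$ on the right is at most $\frac12$, and that $C\e\le\frac14$ in \eqref{e1}. This gives
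\[
\E(t)+\int_0^tD\le C\big(\E(0)+X\big)+C\int_0^t\E .
\]
Gronwall's inequality yields \eqref{rate}.\qed

\appendix
\section{Proof of Lemma \ref{L1e}}

Let $B^+=B\cap\{x_n>0\}$. Choose a sequence $\{\varphi_k\}$ which is $L^2$-dense among the divergence free fields in $C_c^\infty(B^+)$. We claim that, for some $N$, the inequality holds with $\delta=1/N$, $C_\lambda=N$ and $\varphi_1,\dots,\varphi_N$.

Otherwise there are counterexamples $w_N$ with $\|w_N\|_{L^2(B)}=1$, and these are bounded in $H^1(B)$. A subsequence converges in $L^2(B)$ to a divergence free field $w\in H^1(B)$ of norm one. This field vanishes on $\{x_n<0\}$ and is orthogonal to every $\varphi_k$. Its curl therefore vanishes in both half balls, and hence in $B$ because $w\in H^1(B)$. So $w$ is harmonic in $B$. As it vanishes on an open set, $w=0$, which is a contradiction.

The inequality remains true when $\delta$ is decreased. We may therefore arrange that $\varphi_1,\dots,\varphi_N$ are supported in $\{x_n>\delta\}$.\qed

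\section{Proof of Lemma \ref{L2}}

Replacing $c$ by $\min\{1,\max\{b,|c|\}\}$ does not increase $E$. Hence there is a minimizer $c_*$ with values in $[b,1]$. It is smooth, it solves $\e^2\Delta c_*=W'(c_*)$, and $E(c_*)\le E(\bar c)\le C$.

Following Lassoued and Mironescu \cite{LM}, we write $c=wc_*$, where $b\le w\le1/b$ and $w=1$ on $\p\Omega$. The equation for $c_*$ gives
\begin{equation}\label{B1}
E(c)-E(c_*)=\int_\Omega\Big(\frac\e2c_*^2|\nabla w|^2+\frac1{4\e}c_*^4(w^2-1)^2\Big)
\end{equation}
and, if $c\in H^2$,
\begin{equation}\label{B2}
-\e^2\nabla\cdot(c_*^2\nabla w)+c_*^4w(w^2-1)=\e c_*\mu .
\end{equation}

For $c=\bar c$ the right-hand side of \eqref{B2} is $O(\e)$ uniformly. Evaluating \eqref{B2} at interior extrema of $w$, we get $|\bar c-c_*|\le C\e$. It follows that $\e^2|\Delta(\bar c-c_*)|\le C\e$. The gradient estimate for the Dirichlet problem at scale $\e$ now gives $|\nabla(\bar c-c_*)|\le C$. In particular $|\nabla c_*|\le C/\e$.

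With this bound, the first inequality of the lemma follows from \eqref{B1}. Testing \eqref{B2} with $w-1$ gives $\|w-1\|+\e\|\nabla w\|\le C\e\|\mu\|$, and hence the same bound for $c-c_*$. Finally,
\[
\e^2\Delta(c-c_*)=W'(c)-W'(c_*)-\e\mu,
\]
and the $H^2$ estimate follows by elliptic regularity.\qed

\end{document}
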